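\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\swapnumbers
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{thm}[defin]{Theorem}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{cor}[defin]{Corollary}
\newtheorem{rem}[defin]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\ep}{\varepsilon}
\newcommand{\vfi}{\varphi}
\newcommand{\one}{\mathbf 1}
\newcommand{\imp}{\Rightarrow}
\newcommand{\tA}{\tilde A}
\newcommand{\tB}{\tilde B}
\newcommand{\tD}{\tilde\Delta}
\newcommand{\txi}{\tilde\xi}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spec}{spec}

\begin{document}

\begin{center}
{\LARGE\bf Monotonicity and reversibility for quantum\\[4pt]
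$f$-divergences: an elementary proof}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Hiai, Mosonyi, Petz and B\'eny proved that substochastic maps do not increase the
quantum $f$-divergence of an operator convex function, and characterized the case of
equality in terms of reversibility. We give short proofs of both theorems in their full
generality. Monotonicity follows from two applications of the definition of operator
convexity. No integral representation, dilation of the map, or approximation of the
states is needed, and one computation covers singular operators, loss of trace, and
functions that jump at zero. The case of equality follows by completing a square and
comparing two traces. The argument also weakens the support condition for
reversibility, which now involves only the output of the map. Beyond elementary linear
algebra and calculus, the proofs rely on no outside results.
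\end{abstract}

\section{Introduction}

A measure of the distinguishability of two quantum states should not grow when the same
noise acts on both. For the relative entropy this is the data processing inequality, and
Petz \cite{Petz2,Petz3} showed that equality holds precisely when the noise can be
undone on the two states. The relative entropy belongs to the family of \emph{quantum
$f$-divergences} \cite{Petz}, given for invertible $B$ by
\[
S_f(A\|B)=\inner{B^{1/2}}{f(\Delta)B^{1/2}},\qquad \Delta X:=AXB^{-1}.
\]
The two main theorems of Hiai, Mosonyi, Petz and B\'eny
\cite[Theorems 4.3 and 5.1]{HMPB} extend monotonicity and reversibility to this family.
They allow arbitrary operator convex functions on $[0,+\infty)$, singular operators, and
maps $\Phi$ of which the adjoint is only required to satisfy the Schwarz inequality. The
purpose of this paper is to simplify the proofs of these two theorems.

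Petz \cite{Petz} associated with $\Phi$ a contraction $V$ such that
\begin{equation}\label{eq:intro}
V^*\Delta V\le\tD,
\end{equation}
where $\tD$ is built in the same way from $\Phi(A)$ and $\Phi(B)$. Jensen's operator
inequality takes one from $\Delta$ to $V^*\Delta V$, and the difficulty is to get from
there to $\tD$. There is nothing to do if $f$ is operator monotone decreasing, or if
\eqref{eq:intro} is an equality. The latter is the case for partial traces and
invertible operators \cite{Petz,NP}, which settles completely positive maps by dilation
\cite{TCR}. For general $f$ and $\Phi$, every proof known to us decomposes $f$ into
rational functions by means of L\"owner's theory. This is so in \cite{LR} and
\cite{HMPB}, in the variational proof of \cite{Hiai1}, in the approximation argument of
\cite[Theorem 2.16]{Hiai2}, and in the recent extension \cite{CC} to a larger family of
divergences.

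In Section \ref{sec:mon} we show that the decomposition is unnecessary. For positive
semidefinite $X$ and $D$, the definition of operator convexity gives at once
\begin{equation}\label{eq:intro2}
\inner{\eta}{f(X+D)\eta}\le\inner{\eta}{f(X)\eta}+\omega(f)\inner{\eta}{D\eta},
\qquad \omega(f):=\lim_{x\to+\infty}\frac{f(x)}{x}.
\end{equation}
We apply this to the defect $D=\tD-V^*\Delta V$ at the single vector
$\eta=\Phi(B)^{1/2}$. If $\supp A\le\supp B$, then $\inner{\eta}{D\eta}=0$, so the error
term disappears even for $\omega(f)=+\infty$. In general it is absorbed by the boundary
term in the definition of $S_f$. The device behind \eqref{eq:intro2} is classical: it is
the one used to show that a non-negative operator concave function on $[0,+\infty)$ is
operator monotone (see \cite[Theorem 2.5]{HP} or \cite[Theorem V.2.5]{Bhatia}). The
inequality can also be read as a boundary case of the subadditivity of operator
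perspectives \cite{Effros,HUW}. Our contribution is its application to the defect in
\eqref{eq:intro}, which we have not found in the literature.

The case of equality, treated in \cite[Theorem 5.1]{HMPB} and revisited in
\cite{Jencova,HM,Hiai2}, is the subject of Section \ref{sec:eq}. There we keep the
outline of \cite{HMPB} and replace its two long steps. The first is done by completing a
square, a method used in \cite{LR,JR,CV}, followed by an intertwining argument that needs
interpolation by resolvents only on the spectrum of $\tD$. The second, which in
\cite{HMPB} involves multiplicative domains and analytic continuation, becomes one
Schwarz inequality between operators of equal trace. Similar comparisons occur in the
recovery estimates of \cite{CV,Yang}. Sections \ref{sec:def} and \ref{sec:maps} contain
the definitions and the properties of $V$, and Section \ref{sec:ec} gives the consequence
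for error correction.

\section{Definition of the quantum $f$-divergences}\label{sec:def}

Every algebra $\A$ below is a $C^*$-algebra of operators on a finite-dimensional Hilbert
space and contains the identity $I$. We regard $\A$ as a Hilbert space with
$\inner{X}{Y}:=\Tr X^*Y$, and write $\A_+$ for its positive cone. For $A\in\A_+$, the
powers $A^z$ and the logarithm $\log^*A$ are defined to be zero on $\ker A$. Thus $A^0$
is the support projection. We use the convention $0\cdot(+\infty)=0$.

A function $f:[0,+\infty)\to\mathbb R$ is \emph{operator convex} if
\[
f((1-\ep)X+\ep Y)\le(1-\ep)f(X)+\ep f(Y),\qquad 0\le\ep\le1,
\]
for all positive semidefinite matrices $X,Y$ of equal size. Such an $f$ is convex, so it
is continuous on $(0,+\infty)$ and $\omega(f)$ exists in $(-\infty,+\infty]$. Continuity
at $0$ is not assumed. For all $a,b\ge0$,
\begin{equation}\label{eq:scalar}
\lim_{s\searrow b}sf(a/s)=
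\begin{cases}bf(a/b),&b>0,\\ \omega(f)a,&b=0.\end{cases}
\end{equation}

\begin{defin}
For $A,B\in\A_+$, let $\Delta$ be the positive semidefinite operator $X\mapsto AXB^{-1}$
on $\A$, and put $\xi:=B^{1/2}$. The \emph{$f$-divergence} is
\begin{equation}\label{eq:def}
S_f(A\|B):=\inner{\xi}{f(\Delta)\xi}+\omega(f)\Tr A(I-B^0).
\end{equation}
\end{defin}

If $A=\sum_aaP_a$ and $B=\sum_bbQ_b$ are the spectral decompositions, then for any
function $h$,
\begin{equation}\label{eq:spectral}
h(\Delta)\xi=\sum_a\sum_{b>0}h(a/b)\,b^{1/2}P_aQ_b,\qquad
\inner{\xi}{h(\Delta)\xi}=\sum_a\sum_{b>0}b\,h(a/b)\Tr P_aQ_b .
\end{equation}
Hence \eqref{eq:scalar} gives $S_f(A\|B)=\lim_{\ep\searrow0}S_f(A\|B+\ep I)$, so that
\eqref{eq:def} agrees with the definition in \cite{HMPB}. We also read off that
$\inner{\xi}{\Delta\xi}=\Tr AB^0$. If $A^0\le B^0$, the last term of \eqref{eq:def}
vanishes, and the functions $x^\alpha$ ($\alpha>0$) and $x\log x$ give
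$\Tr A^\alpha B^{1-\alpha}$ and $\Tr A(\log^*A-\log^*B)$, respectively.

\section{Preliminaries on substochastic maps}\label{sec:maps}

Following \cite{HMPB}, we call a linear map $\Phi:\A_1\to\A_2$ \emph{substochastic} if
its adjoint obeys
\begin{equation}\label{eq:schwarz}
\Phi^*(Y)^*\Phi^*(Y)\le\Phi^*(Y^*Y),\qquad Y\in\A_2,
\end{equation}
and \emph{stochastic} if in addition it preserves the trace. By \eqref{eq:schwarz},
$\Phi^*$ is positive and $\Phi^*(I)^2\le\Phi^*(I)$, whence $\Phi^*(I)\le I$. Thus $\Phi$
is positive and does not increase the trace on $\A_{1,+}$. A trace-preserving
$2$-positive map is stochastic: apply $\Phi^*$ entrywise to
$\left[\begin{smallmatrix}I&Y\\Y^*&Y^*Y\end{smallmatrix}\right]\ge0$ and take the Schur
complement.

Given $A,B\in\A_{1,+}$, we write $\tA:=\Phi(A)$ and $\tB:=\Phi(B)$, and define $\tD$ and
$\txi$ from $\tA,\tB$ as $\Delta$ and $\xi$ were defined from $A,B$. Petz's operator
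$V:\A_2\to\A_1$ is
\[
VX:=\Phi^*(X\tB^{-1/2})B^{1/2}.
\]
The next lemma goes back to \cite{Petz}; see also \cite[Section 4]{HMPB}.

\begin{lemma}\label{lem:V}
If $\Phi$ is substochastic and $\Tr\tB=\Tr B$, then
\[
V^*V\le I,\qquad V^*\Delta V\le\tD,\qquad V\txi=\xi,\qquad V^*\xi=\txi .
\]
\end{lemma}
\begin{proof}
Let $Y:=X\tB^{-1/2}$ and $Z:=\Phi^*(Y)$. Using \eqref{eq:schwarz} for $Y$ and for $Y^*$,
we get
\begin{align*}
\|VX\|^2&=\Tr BZ^*Z\le\Tr\tB Y^*Y=\|X\tB^0\|^2\le\|X\|^2,\\
\inner{VX}{\Delta VX}&=\Tr AZB^0Z^*\le\Tr AZZ^*\le\Tr\tA YY^*=\inner{X}{\tD X}.
\end{align*}
Moreover, $\inner{\xi}{V\txi}=\Tr B\Phi^*(\tB^0)=\Tr\tB=\|\txi\|^2=\|\xi\|^2$. Therefore
$\|V\txi-\xi\|^2=\|V\txi\|^2-\|\txi\|^2\le0$, and likewise $\|V^*\xi-\txi\|^2\le0$.
\end{proof}

\section{Monotonicity}\label{sec:mon}

In this section $f$ is an operator convex function on $[0,+\infty)$, and all Hilbert
spaces are finite-dimensional. Each of the two lemmas below uses the convexity of $f$
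once.

\begin{lemma}\label{lem:add}
For positive semidefinite operators $X,D$ and any vector $\eta$,
\[
\inner{\eta}{f(X+D)\eta}\le\inner{\eta}{f(X)\eta}+\omega(f)\inner{\eta}{D\eta}.
\]
\end{lemma}
\begin{proof}
For $0<\ep<1$,
\[
f(X+D)\le(1-\ep)f\Big(\frac{X}{1-\ep}\Big)+\ep f\Big(\frac{D}{\ep}\Big).
\]
Take the expectation in $\eta$ and let $\ep\searrow0$. The first term on the right tends
to $\inner{\eta}{f(X)\eta}$, since $f$ is continuous at the positive eigenvalues of $X$
and a zero eigenvalue does not move. If $D=\sum_ddE_d$ is the spectral decomposition, the
second term is $\sum_d\ep f(d/\ep)\|E_d\eta\|^2$, which tends to
$\omega(f)\inner{\eta}{D\eta}$ by \eqref{eq:scalar}.
\end{proof}

The second lemma is a form of Jensen's operator inequality \cite{Davis,HP}. We include
the standard proof, which does not require continuity at $0$.

\begin{lemma}\label{lem:jensen}
Let $V:\K_2\to\K_1$ be a contraction, let $X\ge0$ act on $\K_1$, and let $\eta\in\K_2$
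satisfy $\|V\eta\|=\|\eta\|$. Then
\[
\inner{\eta}{f(V^*XV)\eta}\le\inner{V\eta}{f(X)V\eta}.
\]
\end{lemma}
\begin{proof}
The map $W\zeta:=V\zeta\oplus(I-V^*V)^{1/2}\zeta$ is an isometry from $\K_2$ into
$\K_1\oplus\K_2$, and $W\eta=V\eta\oplus0$. The self-adjoint unitary $U:=2WW^*-I$
satisfies $UW=W$. Put $M:=X\oplus0$ and $M':=\frac12(M+UMU)$. Then
$M'W=WW^*MW=W(V^*XV)$, so $f(M')W=Wf(V^*XV)$, and
\[
f(V^*XV)=W^*f(M')W\le\tfrac12W^*\big(f(M)+Uf(M)U\big)W=W^*f(M)W.
\]
Now take the expectation in $\eta$.
\end{proof}

The last assertion of the following theorem is \cite[Theorem 4.3]{HMPB}.

\begin{thm}\label{thm:mon}
Suppose that $A,B\in\A_{1,+}$, that $\Phi:\A_1\to\A_2$ is substochastic, and that
$\Tr\Phi(B)=\Tr B$. Then every operator convex $f$ on $[0,+\infty)$ satisfies
\begin{equation}\label{eq:mon}
S_f(\Phi(A)\|\Phi(B))+\omega(f)\big(\Tr A-\Tr\Phi(A)\big)\le S_f(A\|B).
\end{equation}
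In particular, $S_f(\Phi(A)\|\Phi(B))\le S_f(A\|B)$ whenever $\Tr\Phi(A)=\Tr A$ or
$\omega(f)\ge0$.
\end{thm}
\begin{proof}
By Lemma \ref{lem:V}, $D:=\tD-V^*\Delta V$ is positive semidefinite, $V\txi=\xi$, and
$\|\xi\|=\|\txi\|$. Lemmas \ref{lem:add} and \ref{lem:jensen} give
\[
\inner{\txi}{f(\tD)\txi}
\le\inner{\txi}{f(V^*\Delta V)\txi}+\omega(f)\inner{\txi}{D\txi}
\le\inner{\xi}{f(\Delta)\xi}+\omega(f)\inner{\txi}{D\txi}.
\]
The three numbers
\[
\inner{\txi}{D\txi}=\Tr\tA\tB^0-\Tr AB^0,\qquad \Tr\tA(I-\tB^0),\qquad \Tr A-\Tr\tA
\]
are non-negative, and their sum is $\Tr A(I-B^0)$. Adding $\omega(f)$ times the second
and the third to both sides yields \eqref{eq:mon}. As all three numbers are non-negative,
this is valid also for $\omega(f)=+\infty$.
\end{proof}

\begin{rem}
The proof uses the convexity of $f$ only on matrices of size at most
$\dim\A_1+\dim\A_2$. For a fixed pair of algebras, matrix convexity of that order is
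therefore enough.
\end{rem}

\section{Equality in the monotonicity}\label{sec:eq}

For $t>0$, let
\[
\vfi_t(x):=-\frac{x}{x+t}=-1+\frac{t}{x+t}.
\]
This function is operator convex, because for $X>0$ the quantity
$\inner{v}{X^{-1}v}=\max_u\{2\operatorname{Re}\inner{v}{u}-\inner{u}{Xu}\}$ is convex in
$X$. So is $\one_{\{0\}}=\lim_{t\searrow0}(1+\vfi_t)$, and so is $x^2$, whose convexity
defect is $\ep(1-\ep)(X-Y)^2$. Hence every function of the form
\begin{equation}\label{eq:rep}
f(x)=\kappa\one_{\{0\}}(x)+c+ax+bx^2
+\int_{(0,+\infty)}\Big(\frac{x}{1+t}+\vfi_t(x)\Big)\,d\mu_f(t)
\end{equation}
is operator convex, where $\kappa,b\ge0$, $a,c\in\mathbb R$, and $\mu_f$ is a positive
measure with $\int(1+t)^{-2}d\mu_f(t)<+\infty$. One of the conditions in
\cite[Theorem 5.1]{HMPB} is a hypothesis on the measure $\mu_f$, and \eqref{eq:rep} is
the formula that defines this measure there. We use \eqref{eq:rep} only as part of that
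hypothesis. The fact that all operator convex functions have this form plays no role in
the proof.

For $0<\alpha<2$, the measure $t^{\alpha-1}dt$, which has full support, gives
\begin{equation}\label{eq:g}
g_\alpha(x):=\int_0^{\infty}\Big(\frac{x}{1+t}-\frac{x}{x+t}\Big)t^{\alpha-1}\,dt=
\begin{cases}
\dfrac{\pi}{\sin\alpha\pi}\,(x-x^\alpha),&\alpha\ne1,\\[6pt]
x\log x,&\alpha=1.
\end{cases}
\end{equation}
The case $\alpha=1$ is a direct integration. The others follow from Euler's integral
$\int_0^\infty t^{\beta-1}(x+t)^{-1}dt=\pi x^{\beta-1}/\sin\beta\pi$, $0<\beta<1$. For
$\alpha>1$, first write the bracket as $\frac xt\big(\frac{x}{x+t}-\frac1{1+t}\big)$.

Petz's recovery map is
\[
\Phi_B^*(Y):=B^{1/2}\Phi^*\big(\tB^{-1/2}Y\tB^{-1/2}\big)B^{1/2},\qquad Y\in\A_2 .
\]
If $\Phi$ is substochastic and $\Tr\tB=\Tr B$, then
\begin{equation}\label{eq:petz}
\Tr\Phi_B^*(Y)=\Tr\tB^0Y,\qquad \Phi_B^*(\tB)=B^{1/2}\,V\txi=B .
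\end{equation}

With the choice $N=|\spec\Delta\cup\spec\tD|$, the following is
\cite[Theorem 5.1]{HMPB}.

\begin{thm}\label{thm:eq}
Suppose that $A,B\in\A_{1,+}$ satisfy $A^0\le B^0$, and that $\Phi:\A_1\to\A_2$ is
substochastic with $\Tr\Phi(B)=\Tr B$. Write $\tA=\Phi(A)$ and $\tB=\Phi(B)$, fix an
integer $N\ge|\spec\tD|$, and consider these statements.
\begin{enumerate}
\item Some stochastic $\Psi:\A_2\to\A_1$ satisfies $\Psi(\tA)=A$ and $\Psi(\tB)=B$.
\item Some substochastic $\Psi:\A_2\to\A_1$ satisfies $\Psi(\tA)=A$ and $\Psi(\tB)=B$.
\item $S_f(\tA\|\tB)=S_f(A\|B)$ for all operator convex $f$ on $[0,+\infty)$.
\item $S_f(\tA\|\tB)=S_f(A\|B)$ for some $f$ as in \eqref{eq:rep} with
$|\supp\mu_f|\ge N$.
\item $S_{\vfi_t}(\tA\|\tB)=S_{\vfi_t}(A\|B)$ for at least $N$ values of $t>0$.
\item $B^0\Phi^*(\tB^{-z}\tA^z)=B^{-z}A^z$ for every $z\in\mathbb C$.
\item The identity in (vi) holds for some $z=\alpha\in(0,2)\setminus\{1\}$.
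\item The identity in (vi) holds for every $z\in i\mathbb R$.
\item $B^0\Phi^*\big(\log^*\tA-(\log^*\tB)\tA^0\big)=\log^*A-(\log^*B)A^0$.
\item $\Phi_B^*(\tA)=A$.
\end{enumerate}
Then (iv)--(ix) are equivalent, and (i)$\imp$(ii)$\imp$(iii)$\imp$(iv)$\imp$(x). For
$2$-positive $\Phi$, all ten statements are equivalent. The implication (ii)$\imp$(iii)
does not need the assumption $A^0\le B^0$. When $\Phi$ is $n$-positive or completely
positive, the map in (i) can be chosen with the same property.
\end{thm}
\begin{proof}
(i)$\imp$(ii) is trivial. If (ii) holds, then $\Tr A=\Tr\Psi(\tA)\le\Tr\tA\le\Tr A$, and
similarly for $B$. Thus Theorem \ref{thm:mon} applies to both $\Phi$ and $\Psi$, which
gives (iii) with no assumption on the supports. For (iii)$\imp$(iv), take $f=g_1$.

Since $A^0\le B^0$, we have $A\le\lambda B$ for some $\lambda>0$. Hence $\tA^0\le\tB^0$,
and $0\le\Tr A-\Tr\tA\le\lambda(\Tr B-\Tr\tB)=0$. The loss of $f$-divergence is therefore
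\[
\delta(f):=S_f(A\|B)-S_f(\tA\|\tB)=\inner{\xi}{f(\Delta)\xi}-\inner{\txi}{f(\tD)\txi}.
\]
This is a fixed linear combination of finitely many values of $f$. It vanishes on affine
functions, and by Theorem \ref{thm:mon} it is non-negative on operator convex ones.

\medskip\noindent
(iv)$\imp$(v). We have
$0=\delta(f)=\kappa\,\delta(\one_{\{0\}})+b\,\delta(x^2)+\int\delta(\vfi_t)\,d\mu_f(t)$,
and every term is non-negative. So the continuous function $t\mapsto\delta(\vfi_t)\ge0$
vanishes on $\supp\mu_f$.

\medskip\noindent
(v)$\imp$(vi). Put $u_t:=(\Delta+t)^{-1}\xi$, $\tilde u_t:=(\tD+t)^{-1}\txi$ and
$w_t:=u_t-V\tilde u_t$. By Lemma \ref{lem:V},
\begin{align*}
\inner{w_t}{(\Delta+t)w_t}
&=\inner{\xi}{u_t}-2\operatorname{Re}\inner{V^*\xi}{\tilde u_t}
+\inner{\tilde u_t}{V^*(\Delta+t)V\tilde u_t}\\
&\le\inner{\xi}{u_t}-\inner{\txi}{\tilde u_t}=\delta(\vfi_t)/t .
\end{align*}
For each $t$ as in (v) we thus have $V\tilde u_t=u_t$, and consequently
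\begin{equation}\label{eq:inter}
V\tD\tilde u_t=V(\txi-t\tilde u_t)=\xi-tu_t=\Delta V\tilde u_t .
\end{equation}
Choose $m:=|\spec\tD|$ such values $t_1,\dots,t_m$. A non-trivial linear combination of
the functions $(x+t_j)^{-1}$ has at most $m-1$ zeros, so these functions form a basis for
the functions on $\spec\tD$. Hence the span of the $\tilde u_{t_j}$ contains every
$\tD^k\txi$, and \eqref{eq:inter} gives $V\tD^k\txi=\Delta^k\xi$ by induction on
$k\ge0$. As any function agrees with a polynomial on a finite set,
\[
Vh(\tD)\txi=h(\Delta)\xi\qquad\text{for every }h:[0,+\infty)\to\mathbb C .
\]
Take $h(x)=x^z$ for $x>0$ and $h(0)=0$. By \eqref{eq:spectral}, the identity becomes
\[
\Phi^*(\tA^z\tB^{-z})B^{1/2}=A^zB^{1/2-z}.
\]
Multiplying by $B^{-1/2}$ on the right and taking adjoints gives (vi) at $\bar z$.

\medskip\noindent
Clearly (vi) implies (vii) and (viii), and (viii) implies (ix) by differentiation at
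$z=0$. Multiplying (vii) by $B$ and taking the trace gives $\delta(x^\alpha)=0$, that is,
$\delta(g_\alpha)=0$. Multiplying (ix) by $A$ and taking the trace gives $\delta(g_1)=0$.
By \eqref{eq:g}, either of these implies (iv). So (iv)--(ix) are equivalent.

\medskip\noindent
(vi)$\imp$(x). Let $Y:=\tA^{1/2}\tB^{-1/2}$. The adjoint of (vi) at $z=1/2$ gives
$\Phi^*(Y)B^{1/2}=A^{1/2}$, so by \eqref{eq:schwarz},
\[
\Phi_B^*(\tA)=B^{1/2}\Phi^*(Y^*Y)B^{1/2}\ge B^{1/2}\Phi^*(Y)^*\Phi^*(Y)B^{1/2}=A .
\]
The two sides have the same trace by \eqref{eq:petz}, and hence they are equal.

\medskip\noindent
(x)$\imp$(i) for $2$-positive $\Phi$. Take a density operator $\tau\in\A_1$ and set
\begin{equation}\label{eq:Psi}
\Psi(Y):=\Phi_B^*(Y)+\big(\Tr(I-\tB^0)Y\big)\,\tau .
\end{equation}
By \eqref{eq:petz} and (x), $\Psi$ preserves the trace and sends $\tA,\tB$ to $A,B$. It
is $n$-positive whenever $\Phi$ is, so in particular it is $2$-positive and hence
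stochastic. This also proves the last assertion for $n\ge2$ and for complete positivity.
For $n=1$ there is nothing to prove.
\end{proof}

\begin{rem}
The bound $N\ge|\spec\tD|$ cannot be lowered by one in general. In the example of
Jen\v cov\'a \cite[Example 1]{Jencova}, the algebra $\A_2$ is two-dimensional, so that
$|\spec\tD|\le2$. There a completely positive trace-preserving map preserves
$S_{\vfi_1}$ but is not reversible.
\end{rem}

\section{Error correction}\label{sec:ec}

The map \eqref{eq:Psi} does not depend on $A$, so it corrects a whole family of states at
once. This gives the $f$-divergence criterion of \cite[Theorem 7.1]{HMPB}. There
$\supp\mu_f$ is required to have at least $d_1^2+d_2^2$ points, where $d_i$ is the
dimension of the space on which $\A_i$ acts. Here $\dim\A_2\le d_2^2$ points suffice.

\begin{cor}
Let $\Phi:\A_1\to\A_2$ be $2$-positive and trace-preserving, and let $f$ be as in
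\eqref{eq:rep} with $|\supp\mu_f|\ge\dim\A_2$. Let $\C$ be a set of density operators in
$\A_1$, and suppose that $\sigma\in\C$ satisfies $\rho^0\le\sigma^0$ for all
$\rho\in\C$. Then the following are equivalent.
\begin{enumerate}
\item $S_f(\Phi(\rho)\|\Phi(\sigma))=S_f(\rho\|\sigma)$ for all $\rho\in\C$.
\item $\Phi_\sigma^*(\Phi(\rho))=\rho$ for all $\rho\in\C$.
\item A single stochastic map $\Psi$ satisfies $\Psi(\Phi(\rho))=\rho$ for all $\rho$ in
the closed convex hull of $\C$.
\end{enumerate}
\end{cor}
\begin{proof}
Apply Theorem \ref{thm:eq} to each pair $(\rho,\sigma)$ with $N=\dim\A_2$. For
(ii)$\imp$(iii), use \eqref{eq:Psi} with $B=\sigma$, and linearity.
\end{proof}

\section{Closing remarks}

Besides the properties of $V$ and Jensen's inequality, the proof of monotonicity in
\cite{HMPB} uses two integral representations (Theorem 8.1 and Proposition 8.4 there,
which rest on the theorems of Kraus and L\"owner), a continuity theorem for $S_f$
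(Proposition 2.12), a separate inequality for $x^2$ (Lemma 3.5), and a division into
cases according to the supports, the value of $\omega(f)$, and the behaviour of $f$ at
$0$. Lemma \ref{lem:add} replaces all of these. It also shows why operator monotonicity
of $f$ is not needed: the defect in \eqref{eq:intro} is tested on one vector only, and
its expectation there is a difference of two traces.

We have not revisited the further criteria of \cite[Sections 6 and 7]{HMPB}, which
concern hypothesis testing and the block structure of correctable codes. Nor does our
argument decide whether operator convexity is necessary for monotonicity in all
dimensions, a question raised in \cite[Remark 4.6]{HMPB}.

\begin{thebibliography}{99}
\small

\bibitem{Bhatia} R.~Bhatia, \emph{Matrix Analysis}, Springer, 1997.

\bibitem{CC} \'A.~Capel and P.~Costa Rico, Geodesic quantum $f$-divergences,
arXiv:2608.15833.

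\bibitem{CV} E.~A.~Carlen and A.~Vershynina, Recovery map stability for the data
processing inequality, J.~Phys.~A \textbf{53} (2020), 035204; arXiv:1710.02409.

\bibitem{Davis} C.~Davis, A Schwarz inequality for convex operator functions,
Proc.~Amer.~Math.~Soc.~\textbf{8} (1957), 42--44.

\bibitem{Effros} E.~G.~Effros, A matrix convexity approach to some celebrated quantum
inequalities, Proc.~Natl.~Acad.~Sci.~USA \textbf{106} (2009), 1006--1008.

\bibitem{HP} F.~Hansen and G.~K.~Pedersen, Jensen's inequality for operators and
L\"owner's theorem, Math.~Ann.~\textbf{258} (1982), 229--241.

\bibitem{Hiai1} F.~Hiai, Quantum $f$-divergences in von Neumann algebras I. Standard
$f$-divergences, J.~Math.~Phys.~\textbf{59} (2018), 102202; arXiv:1805.02050.

\bibitem{Hiai2} F.~Hiai, Equality cases in monotonicity of quasi-entropies, Lieb's
concavity and Ando's convexity, arXiv:2304.04361.

\bibitem{HM} F.~Hiai and M.~Mosonyi, Different quantum $f$-divergences and the
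reversibility of quantum operations, Rev.~Math.~Phys.~\textbf{29} (2017), 1750023;
arXiv:1604.03089.

\bibitem{HMPB} F.~Hiai, M.~Mosonyi, D.~Petz and C.~B\'eny, Quantum $f$-divergences and
error correction, Rev.~Math.~Phys.~\textbf{23} (2011), 691--747; arXiv:1008.2529.

\bibitem{HUW} F.~Hiai, Y.~Ueda and S.~Wada, Pusz--Woronowicz functional calculus and
extended operator convex perspectives, arXiv:2105.09549.

\bibitem{Jencova} A.~Jen\v cov\'a, Reversibility conditions for quantum operations,
Rev.~Math.~Phys.~\textbf{24} (2012), 1250016; arXiv:1107.0453.

\bibitem{JR} A.~Jen\v cov\'a and M.~B.~Ruskai, A unified treatment of convexity of
relative entropy and related trace functions, with conditions for equality,
Rev.~Math.~Phys.~\textbf{22} (2010), 1099--1121.

\bibitem{LR} A.~Lesniewski and M.~B.~Ruskai, Monotone Riemannian metrics and relative
entropy on noncommutative probability spaces, J.~Math.~Phys.~\textbf{40} (1999),
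5702--5724.

\bibitem{NP} M.~A.~Nielsen and D.~Petz, A simple proof of the strong subadditivity
inequality, arXiv:quant-ph/0408130.

\bibitem{Petz} D.~Petz, Quasi-entropies for finite quantum systems,
Rep.~Math.~Phys.~\textbf{23} (1986), 57--65.

\bibitem{Petz2} D.~Petz, Sufficient subalgebras and the relative entropy of states of a
von Neumann algebra, Commun.~Math.~Phys.~\textbf{105} (1986), 123--131.

\bibitem{Petz3} D.~Petz, Sufficiency of channels over von Neumann algebras,
Quart.~J.~Math.~Oxford \textbf{39} (1988), 97--108.

\bibitem{TCR} M.~Tomamichel, R.~Colbeck and R.~Renner, A fully quantum asymptotic
equipartition property, IEEE Trans.~Inform.~Theory \textbf{55} (2009), 5840--5847.

\bibitem{Yang} T.-H.~Yang, Quantum data processing equality, arXiv:2609.33815.

\end{thebibliography}

\end{document}
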